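\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\newtheorem*{thmD}{Theorem 4}
\newtheorem*{cor}{Corollary}

\title{\bf Pfister quadric bundles, higher Chow groups and incidence
criteria for Abel--Jacobi and homological equivalence}
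\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} {\small Let $X$ be a smooth complex projective variety.
Grothendieck conjectured that homological equivalence on $X$ is numerical
equivalence up to torsion. Griffiths conjectured the same for Abel--Jacobi
and incidence equivalence of algebraically trivial cycles. We prove
unconditional forms of both statements, for all $X$, in which cycles are
tested on iterated quadric bundles over $X$. A cycle of dimension $k\ge2$
vanishes in rational homology if and only if a fixed multiple of it lifts to
a numerically trivial cycle on every tower of $(k+1)$-fold Pfister quadric
bundles. Abel--Jacobi equivalence has a parallel description by incidence
divisors. The proof shows that all $2$-power torsion points of an
intermediate Jacobian come from algebraic cycles on such towers, and that
homologically trivial cycles lift to the towers without denominators.}

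\section*{\S\ 0. Introduction}

Let $X$ be a smooth connected projective variety of dimension $d$ over $\C$.
Chow groups and homology have integral coefficients unless others are shown.
We write $\psi: CH^p_{\rm hom}(X)\to\cJ^p(X)$ for the Abel--Jacobi map.

Homological and Abel--Jacobi equivalence of $k$-cycles are defined by
transcendental means, and each is expected to have a description by
intersection theory. Grothendieck's standard conjecture D says that a
numerically trivial cycle vanishes in rational homology. Griffiths'
conjecture says that an algebraically trivial cycle $W$ has torsion
Abel--Jacobi invariant if all its incidence divisors are principal
([Griffiths 69]). The first is known for $k\le1$ and $k\ge d-2$
([Lieberman 68]), the second for $k=0$ and $k\ge d-2$ ([Murre 85]). Both
follow from the Lefschetz standard conjecture for $X$. See [Peters 26] for the
present state of Griffiths' question.

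M\"uller-Stach proved that Bloch's biextension of Chow groups ([Bloch 89]) is
the pullback of the Poincar\'e biextension of $\cJ^{k+1}(X)\times\cJ^{d-k}(X)$.
He deduced Griffiths' conjecture whenever there are enough test cycles in
$\cJ^{k+1}(X)$ ([M\"uller-Stach 95]). In both conjectures the difficulty is to
produce test cycles. We shall produce them on quadric bundles over $X$.

Let $K\supset\C$ be a field and $n\ge3$. An {\it $n$-fold Pfister form} over
$K$ is a quadratic form in $2^n$ variables
$$
q=\sum_{v\in\{0,1\}^n}a^v x_v^2,\qquad a^v=a_1^{v_1}\cdots a_n^{v_n},\qquad
a_1,\dots,a_n\in K^*.
$$
Write $K(q)$ for the function field of the projective quadric $q=0$. An
{\it $n$-tower} is a surjective morphism $f:P\to X$ of smooth connected
projective varieties such that $\C(P)$ arises from $\C(X)$ by finitely many
extensions $K\subset K(q)$ of this kind. On towers there are many cycles:

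\begin{thmA}
Let $p\ge2$ and let $m$ be a power of $2$.

\noindent{\rm(a)} For every $\alpha\in H^{2p}(X,\Z/m)$ there is a
$(p+1)$-tower $f:P\to X$ such that $f^*\alpha$ is the class of an algebraic
cycle.

\noindent{\rm(b)} For every $\xi\in\cJ^p(X)$ with $m\xi=0$ there are a
$(p+1)$-tower $f:P\to X$ and a cycle $B\in CH^p_{\rm hom}(P)$ with $mB=0$ and
$\psi(B)=f^*\xi$.

\noindent{\rm(c)} If $Z\in CH^p(X)$ has class zero in $H^{2p}(X,\Z/m)$, there
is a $(p+1)$-tower $f:P\to X$ with $f^*Z\in m\,CH^p(P)$.
\end{thmA}

No condition on Hodge types is imposed. To make use of these cycles one has to
know that nothing is lost in passing from $X$ to $P$. This is the main
technical result:

\begin{thmB}
Let $f:P\to X$ be an $n$-tower, $n\ge3$.

\noindent{\rm(a)} The map $f^*:H^i(X,A)\to H^i(P,A)$ is injective for
$i\le2n-2$ and every abelian group $A$. In particular $\cJ^p(X)\to\cJ^p(P)$
is injective for $p\le n-1$.

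\noindent{\rm(b)} Let $k\le n-1$. Every $Z\in CH_k(X)$ equals $f_*Z'$ for some
$Z'\in CH_k(P)$. If $Z$ is homologically trivial, $Z'$ can be chosen
homologically trivial.
\end{thmB}

With rational coefficients this holds for any surjective $f$, so its content
is integrality. Call $Z\in CH_k(X)$ {\it universally numerically trivial} if,
for every $(k+1)$-tower $f:P\to X$, it is the push-forward of a numerically
trivial cycle on $P$. This definition involves only intersection numbers.

\begin{thmC}
Let $k\ge2$ and $Z\in CH_k(X)$. Then $Z$ has class zero in $H_{2k}(X,\Q)$ if
and only if some nonzero multiple of $Z$ is universally numerically trivial.
\end{thmC}

For Griffiths' problem, a {\it family} of $k$-cycles is an element
$\cW\in CH_{k+1}(T\times X)$, where $T$ is a smooth connected projective
curve. It sends a divisor $\delta$ on $T$ to $\cW_*(\delta)\in CH_k(X)$, and
a cycle $B\in CH^{k+1}(X)$ to the incidence divisor
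$$
\cW^*(B)=(pr_T)_*(\cW\cdot pr_X^*B)\in\Pic(T).
$$
We call $\cW$ {\it incidence trivial} if $\cW^*(B)=0$ for all
$B\in CH^{k+1}_{\rm hom}(X)$. We call it {\it universally incidence trivial}
if, for every $(k+2)$-tower $f:P\to X$, it is the push-forward of an incidence
trivial family in $CH_{k+1}(T\times P)$.

\begin{thmD}
Let $k\ge1$ and let $W\in CH_k(X)$ be algebraically equivalent to zero. Then
$\psi(W)$ is torsion if and only if some nonzero multiple of $W$ has the form
$\cW_*(\delta)$, with $\deg\delta=0$ and $\cW$ universally incidence trivial.
\end{thmD}

So Abel--Jacobi equivalence of algebraically trivial cycles is determined, up
to torsion, by incidence divisors in every dimension. Conjecture D and
Griffiths' conjecture in their original form are not proved here. They allow
only the tower $P=X$. Moreover Griffiths allows only algebraically trivial
$B$, whereas we follow Bloch and allow all homologically trivial $B$. What is
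left of conjecture D is a bound on denominators:

\begin{cor}
Let $k\ge2$. Conjecture {\rm D} holds for $k$-cycles on $X$ if and only if
there is an integer $\ell>0$ with
$\ell\cdot CH_k(X)_{\rm num}\subset f_*CH_k(P)_{\rm num}$ for all
$(k+1)$-towers $f:P\to X$.
\end{cor}

Towers of function fields of quadrics are a device of Merkurjev (see
[Merkurjev 91]). Theorem 1 combines this device with Voevodsky's solution of
the Milnor conjecture. The use of Pfister quadric bundles to alter unramified
cohomology goes back to [Colliot-Th\'el\`ene--Ojanguren 89]. The nearest
earlier form of Theorem 1(b) known to us is in [Rosenschon--Srinivas 16],
where torsion points of $\cJ^p(X)$ are realized by \'etale motivic classes
instead of cycles. Theorem 2 uses a theorem of Koll\'ar and Voisin and a
construction of isotropic vectors, which is modelled on Serre's splitting
theorem and on the Tougeron--Elkik form of Hensel's lemma.

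The sections are:

\medskip\noindent
\S\ 1. Models of Pfister quadrics.\\
\S\ 2. Results used about cycles and motives.\\
\S\ 3. Construction of test cycles.\\
\S\ 4. The lifting theorem.\\
\S\ 5. Numerical and incidence equivalence on towers.

\section*{\S\ 1. Models of Pfister quadrics}

We need two classical facts about fields $K\supset\C$; see [Lam 05],
Chapters X and XI.

\medskip\noindent
(P1) An isotropic Pfister form is hyperbolic, and its symbol
$(a_1)\cup\dots\cup(a_n)\in H^n(K,\Z/2)$ is zero. In particular the symbol
vanishes over $K(q)$.

\medskip\noindent
(P2) (Tsen--Lang) If $K$ has transcendence degree $t$ over $\C$, every
quadratic form over $K$ in more than $2^t$ variables is isotropic.

\medskip
Fix $n\ge3$ and an $n$-fold Pfister form $q$ over $\C(X)$. Identify
$\{0,1\}^n$ with $\F_2^n$. A prime divisor $D$ defines the linear form
$$
\chi_D:\F_2^n\to\F_2,\qquad\chi_D(v)={\rm ord}_D(a^v)\bmod2 .
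$$
Call $D$ {\it ramified} if $\chi_D\ne0$. There are finitely many such $D$.

\begin{lemma}
After replacing $X$ by a smooth projective modification, the ramified
divisors have simple normal crossings, and the forms $\chi_D$ of the ramified
divisors through any given point are linearly independent.
\end{lemma}

\begin{proof}
Hironaka's theorem gives the first condition. If the second fails, there are
ramified divisors $D_1,\dots,D_s$ with nonempty intersection and
$\sum\chi_{D_j}=0$. Blow up $D_1\cap\dots\cap D_s$. Each exceptional component
$E$ has $\chi_E=\sum\chi_{D_j}=0$. So the new ramified divisors are the strict
transforms of the old ones. They have simple normal crossings, and the number
of sets of them with nonempty intersection has dropped. Hence the process
stops.
\end{proof}

In the rest of this section $X$ is as in Lemma 1. Let $X_s$ be the set of
points lying on exactly $s$ ramified divisors. It is empty or of pure
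codimension $s$, and it is empty for $s>n$. Write
$$
{\rm div}(a^v)=\sum_{\chi_D(v)=1}D\ -\ 2\Delta_v,\qquad
\cE=\bigoplus_v\cO_X(-\Delta_v).
$$
Then $q$ is a regular quadratic form $\cE\to\cO_X$. Let $Q\subset\PP(\cE)$ be
its zero scheme in the bundle of lines. The coefficient of $x_0^2$ is $1$.
Hence $Q$ is flat over $X$, and it is integral with function field $\C(X)(q)$.

\begin{lemma}
The singular locus of $Q$ has codimension at least $2n-1$. It contains a
closed subset $F$, of codimension at least $2n$ in $Q$, with the following
property. At each singular point outside $F$, the variety $Q$ is analytically
the product of a manifold and an ordinary double point of dimension $2n-1$.
\end{lemma}

\begin{proof}
Near a point of $X_s$, let $t_1,\dots,t_s$ be equations of the ramified
divisors. The corresponding linear forms are independent, and units have local
analytic square roots. So in a suitable analytic frame
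$$
q=\sum_{I\subset\{1,\dots,s\}}t_I\,q_I,\qquad t_I=\prod_{j\in I}t_j,
$$
where the $q_I$ are sums of $e=2^{n-s}$ squares in disjoint sets of variables.
By the Jacobian criterion, a point over $X_s$ is singular on $Q$ exactly when
the variables of $q_\emptyset$ vanish and $q_{\{1\}}=\dots=q_{\{s\}}=0$. If
this locus is nonempty, its codimension in $Q$ is
$$
2s+2^{n-s}-1\ \ge\ 2n-1,
$$
with equality only if $n-s$ is $1$ or $2$.

Suppose equality holds, so that $e\ge2$. The singular points at which all
variables of some $q_{\{j\}}$ vanish then have larger codimension. At any other
singular point put
$$
y_j=\sum_{\min I=j}t_{I\setminus\{j\}}\,q_I .
$$
We have $y_j\equiv q_{\{j\}}$ modulo $(t_1,\dots,t_s)$. So in an affine chart
of $\PP(\cE)$ the $t_j$, the $y_j$ and the variables of $q_\emptyset$ are part
of a coordinate system, and
$q=q_\emptyset+\sum t_jy_j$ is a nondegenerate form in $e+2s=2n$ coordinates.
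Let $F$ be the closure of the set of singular points not treated in this way.
\end{proof}

Put $Q^\circ=Q\setminus F$ and let $\Sigma$ be its singular locus. Choose a
projective resolution $\rho:\widetilde Q\to Q$ which over $Q^\circ$ is the
blow-up of $\Sigma$. Its fibres over $\Sigma$ are smooth quadrics, and the
smooth locus $Q_\reg$ is an open subset of $\widetilde Q$.

\begin{lemma}
{\rm(a)} The map $H^i(X,A)\to H^i(Q_\reg,A)$ is injective for $i\le2n-2$ and
every abelian group $A$.

\noindent{\rm(b)} Let $k\le n-1$, and let $\gamma\in H_{2k}(Q_\reg)$ map to
zero in $H_{2k}(\PP(\cE))$. Then the image of $\gamma$ in
$H_{2k}(\widetilde Q)$ is the class of an algebraic cycle $E$ with
$\rho_*E=0$.
\end{lemma}

\begin{proof}
We use two vanishing statements. The groups in them are finitely generated, so
it suffices to prove them for cohomology with coefficients in any field
$\kappa$. The first is
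\begin{equation}\label{lef}
H_i(\PP(\cE),Q)=0\qquad(i\le2n-1).
\end{equation}
Indeed, the fibres of $\PP(\cE)\setminus Q\to X$ are smooth and affine of
dimension $2^n-1$. So $H^i_c(\PP(\cE)\setminus Q,\kappa)=0$ for $i\le2^n-2$,
and $2^n-2\ge2n-1$ because $n\ge3$.

The second concerns a local complete intersection variety $Y$ and a closed
subset $Y'$ of codimension at least $c$:
\begin{equation}\label{depth}
H_i(Y,Y\setminus Y')=0\qquad(i<c).
\end{equation}
Indeed, $\kappa_Y[\dim Y]$ is perverse ([Dimca 04], Theorem 5.1.20). Its
exceptional restriction to $Y'$ therefore has no cohomology sheaves in degrees
below $-\dim Y'$.

Part (a) follows from the projective bundle formula, from (\ref{lef}), and from
(\ref{depth}) applied to the singular locus of $Q$.

For (b), the class $\gamma$ vanishes in $H_{2k}(Q)$ by (\ref{lef}). It then
vanishes in $H_{2k}(Q^\circ)$, by (\ref{depth}) applied to $F$. So it is the
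boundary of an element of $H_{2k+1}(Q^\circ,Q_\reg)$. For $k<n-1$ this group
is zero. Let $k=n-1$. A tubular neighbourhood of $\Sigma$ in $Q^\circ$ is a
topological fibre bundle over $\Sigma$ whose fibre is a quadric cone $C$ of
dimension $2n-1$. By (\ref{depth}), $H_i(C,C\setminus0)=0$ for $i<2n-1$.
Excision and the Serre spectral sequence show that
$H_{2n-1}(Q^\circ,Q_\reg)$ is generated by the groups
$H_{2n-1}(C,C\setminus0)$ of single fibres.

Thus $\gamma$ is a finite sum of classes, each of which can be represented in
an arbitrarily small neighbourhood of a point $\sigma\in\Sigma$. As $\rho$ is
proper, the image of such a class in $H_{2k}(\widetilde Q)$ comes from
$H_{2k}(\rho^{-1}(\sigma))$. The integral homology of a smooth quadric is
generated by algebraic cycles, and $\rho$ contracts these cycles.
\end{proof}

\section*{\S\ 2. Results used about cycles and motives}

Let $m$ be a power of $2$. We identify $\mu_m$ with $\Z/m$. Let $\cK_X$ be the
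derived direct image of $\Z/m$ from the classical to the Zariski topology of
$X$, and let $\cH^j_X$ be its cohomology sheaves. These objects and the
truncations of $\cK_X$ have pull-back maps for all morphisms of varieties.

\medskip\noindent
(F1) ([Voevodsky 03], with [Suslin--Voevodsky 00] and [Geisser--Levine 01].)
For a field $K\supset\C$ the group $H^j(K,\Z/2)$ is generated by symbols. For
smooth $X$ there are natural isomorphisms
$$
CH^p(X,2p-i;\Z/m)\cong H^i(X,\tau_{\le p}\cK_X),
$$
under which the map to $H^i(X,\Z/m)$ is the cycle class map $cl$. For $i=2p$
the left side is $CH^p(X)/m$.

\medskip\noindent
(F2) ([Bloch--Ogus 74].) For $X$ smooth and connected, a section of $\cH^j_X$
over a nonempty open set is zero if its image in $H^j(\C(X),\Z/m)$ is zero.

\medskip\noindent
(F3) ([Bloch 86]; see also [Rosenschon--Srinivas 16].) The cone of
multiplication by $m$ on the Deligne complex $\Z(p)_\cD$ is $\Z/m$. For $X$
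smooth and projective the Bockstein maps fit, up to sign, into a commutative
square
$$
\begin{array}{ccc}
CH^p(X,1;\Z/m)&\xrightarrow{\ \partial\ }&CH^p(X)\\[2pt]
\downarrow{\scriptstyle cl}&&\downarrow{\scriptstyle c_\cD}\\[2pt]
H^{2p-1}(X,\Z/m)&\xrightarrow{\ \partial\ }&H^{2p}_\cD(X,\Z(p)).
\end{array}
$$
The image of each $\partial$ is the $m$-torsion subgroup of its target.

\medskip\noindent
(F4) ([Mazza--Voevodsky--Weibel 06], Lectures 14--20, and [Lecomte 08].) For a
smooth variety $S$, not necessarily complete, put
$$
HM_k(S)=\Hom(\Z(k)[2k],{\rm M}(S))
$$
in Voevodsky's category of motives with integral coefficients. This group is
covariant for all morphisms. Betti realization gives a natural map
$HM_k(S)\to H_{2k}(S)$. On projective varieties one recovers $CH_k$, its
push-forward maps and the cycle class.

Call a morphism of smooth connected quasi-projective varieties
{\it $k$-admissible} if it is a composite of torsors under vector bundles and
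of open immersions whose complement has codimension greater than $k$. Such a
morphism is smooth. We claim:
$$
\mbox{if $S'\to S$ is $k$-admissible, then $HM_k(S')\to HM_k(S)$ is
surjective.}
$$
For a torsor under a vector bundle, ${\rm M}(S')={\rm M}(S)$ by homotopy
invariance. For an open immersion we remove smooth strata one at a time, so we
may assume that the complement $Y$ is smooth of pure codimension $c>k$. By the
Gysin triangle and cancellation, the cokernel embeds in
$$
\Hom(\Z(k)[2k],{\rm M}(Y)(c)[2c])=\Hom(\Z,{\rm M}(Y)(c-k)[2c-2k]).
$$
This is a summand of the Suslin homology of $Y\times\G_m^{c-k}$ in the
negative degree $k-c$. Hence it is zero.

\medskip\noindent
(F5) ([Koll\'ar--Voisin 24].) For $X$ smooth and projective, $CH_k(X)$ is
generated by classes $g_*(D_1\cdots D_c)$, where $g:Y\to X$ is flat, $Y$ is
smooth and projective, and the $D_i$ are divisors on $Y$.

\section*{\S\ 3. Construction of test cycles}

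A composite of $n$-towers is an $n$-tower. By resolution of singularities,
every finite chain of extensions $K\subset K(q)$ starting from $\C(X)$ comes
from a tower.

\begin{lemma}
Let $j\ge n$. Every element of $H^a(X,\cH^j_X)$ pulls back to zero on some
$n$-tower.
\end{lemma}

\begin{proof}
First consider a class in $H^j(K,\Z/m)$, where $K=\C(X)$. If $m=2$, it is a sum
of symbols of length $j\ge n$ by (F1). By (P1) each symbol dies over the
function field of the Pfister quadric of its first $n$ entries. So the class
dies in the function field of an $n$-tower. The same follows for all $m$ by
induction, using $0\to\Z/(m/2)\to\Z/m\to\Z/2\to0$. Repeating this, we can kill
any finite set of classes.

By Verdier's theorem (SGA 4, V.7.4.1), an element of $H^a(X,\cH^j_X)$ is
represented by a cocycle on a Zariski hypercovering. As $X$ is noetherian, we
may assume that this cocycle consists of finitely many sections of $\cH_X^j$
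over open sets. Choose an $n$-tower $P\to X$ which kills their values at the
generic point. By (F2) on $P$, the pull-back of the cocycle is zero.
\end{proof}

\begin{lemma}
Every element of $H^i(X,\tau_{\ge n}\cK_X)$ pulls back to zero on some
$n$-tower.
\end{lemma}

\begin{proof}
The element comes from $H^i(X,\tau_{\le j}\tau_{\ge n}\cK_X)$ for $j=i$. We
use induction on $j$, for all $X$ at once. For $j<n$ the group is zero. For
$j\ge n$ there is an exact sequence
$$
H^i(X,\tau_{\le j-1}\tau_{\ge n}\cK_X)\to
H^i(X,\tau_{\le j}\tau_{\ge n}\cK_X)\to H^{i-j}(X,\cH^j_X),
$$
compatible with pull-back. By Lemma 4 the image in the last group dies on an
$n$-tower. On that tower the element comes from the first group.
\end{proof}

This gives the first theorem.

\begin{proof}[Proof of Theorem 1]
Put $n=p+1$. By (F1) there is a natural exact sequence
$$
H^{i-1}(X,\tau_{\ge n}\cK_X)\to CH^p(X,2p-i;\Z/m)\xrightarrow{cl}
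H^i(X,\Z/m)\to H^i(X,\tau_{\ge n}\cK_X).
$$
By Lemma 5, every class in $H^i(X,\Z/m)$ lies in the image of $cl$ after
pull-back to some $n$-tower, and every element of $\ker(cl)$ dies on some
$n$-tower. For $i=2p$ these are (a) and (c).

For (b), view $\xi$ in $H^{2p}_\cD(X,\Z(p))$ and write $\xi=\partial\alpha$
with $\alpha\in H^{2p-1}(X,\Z/m)$. Choose a tower with $f^*\alpha=cl(x)$. By
(F3) the cycle $B=\pm\partial x$ satisfies $mB=0$ and $c_\cD(B)=f^*\xi$. Since
$f^*\xi$ lies in $\cJ^p(P)$, the cycle $B$ is homologically trivial and
$\psi(B)=f^*\xi$.
\end{proof}

\section*{\S\ 4. The lifting theorem}

By (P2) the bundle $Q\to X$ of \S\ 1 has a rational section over every
subvariety of dimension less than $n$. Its closure may meet the singular locus
of $Q$, and then Lemma 3 says nothing about its class. We shall construct a
lift inside $Q_\reg$, in the sense of the groups $HM_k$.

Let $\cE$ be a vector bundle of rank $N$ on a variety $V$. Let $b$ be a
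symmetric bilinear form on $\cE$ with values in $\cO_V$, possibly degenerate,
and put $q(x)=b(x,x)$. Define
$$
U=U(\cE,q)=\{x\in\cE:\ q(x)=0,\ b(x,\cdot)\ne0\}.
$$
This scheme is smooth over $V$ of relative dimension $N-1$. Its formation
commutes with base change.

\begin{lemma}
Let $V$ be smooth, connected and projective of dimension $k$. Suppose that, for
every scheme point $\eta\in V$, the form $q$ over the residue field of $\eta$
contains an orthogonal sum of $\dim\overline{\{\eta\}}+1$ hyperbolic planes.
Then there are a $k$-admissible morphism $S\to V$ and a $V$-morphism $S\to U$.
\end{lemma}

\begin{proof}
We first choose reduced closed subschemes
$V=V_0\supset V_1\supset\dots\supset V_{k+1}=\emptyset$, with $V_j$ of pure
dimension $k-j$. Suppose $V_j$ is chosen and put $r=k-j+1$. By hypothesis, over
a dense open subset of $V_j$ there are sections $\lambda_1,\dots,\lambda_r$ of
$\cE$ such that all $b(\lambda_i,\lambda_{i'})$ vanish and the linear forms
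$b(\lambda_i,\cdot)$ are everywhere independent. Take a section $t$ of an ample
line bundle $L$ on $V$ which vanishes on the complement of this open subset in
$V_j$, but on no component of $V_j$. Let $V_{j+1}$ be the reduced zero set of
$t$ in $V_j$. Multiplying the $\lambda_i$ by a power $t^c$, we get a map
$$
\lambda:\cF=(L^{-c})^{\oplus r}\to\cE\qquad\mbox{on }V_j .
$$
Its image is totally isotropic, and the map $\cE\to\cF^\vee$,
$x\mapsto b(\lambda(\cdot),x)$, is surjective where $t\ne0$. For a section $x$
of $\cE$ on a scheme over $V_j$, let $\cI(x)$ be the ideal sheaf
$b(\lambda(\cF),x)$. We write $(t)$ for the ideal sheaf of $t=0$.

For a scheme $S$ over $V$ put $S_j=S\times_VV_j$. We prove by descending
induction on $j$ that there are a $k$-admissible $S\to V$ and a $V$-morphism
$S_j\to U$. For $j=k+1$ take $S=V$. The case $j=0$ is the lemma.

Suppose that $x:S_{j+1}\to U$ is given. We may replace $S$ by any $S'$ which is
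$k$-admissible over $S$. In particular we may make $S$ affine whenever we wish
([Jouanolou 73]). Note that $S_j$ is reduced and has pure codimension $j$ in
$S$.

\medskip\noindent
{\it Step 1: a small subset of $U$.} Let $u$ be the tautological section of
$\cE$ on $U_j$. Let $Y\subset U_j$ be the closure of the set where $\cI(u)$
vanishes and $t\neq0$. Then $\dim Y\le(k-j)+N-r=N-1$. So $Y_0=Y\cap\{t=0\}$ has
dimension at most $N-2$, that is, codimension at least $k-j$ in $U_{j+1}$. It
is stable under scalar multiplication. By the Nullstellensatz there is
$\mu\ge1$ such that
\begin{equation}\label{null}
(t)^{\mu-1}\subset\cI(u)\qquad\mbox{on }U_j\setminus Y .
\end{equation}

\noindent
{\it Step 2: moving $x$ away from $Y_0$.} Let $S$ be affine. There is a section
$y$ of $\cE$ on $S_{j+1}$ with $b(x,y)=1$. Replacing it by $y-\frac12q(y)x$,
we may assume $q(y)=0$. For $z\in\cE$ let $z'$ be its projection to the
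orthogonal complement of $x$ and $y$, and put
$$
x'(z)=x+z'-\tfrac12q(z')\,y .
$$
Then $q(x'(z))=0$ and $b(x'(z),y)=1$. If $S'$ is the total space of $\cE$ over
$S$, this defines a $V$-morphism $x':S'_{j+1}\to U$.

The map $(c',z')\mapsto c'(x+z'-\frac12q(z')y)$, with $c'\in\G_m$, is an
isomorphism onto the open subset $b(\cdot,y)\ne0$ of $U\times_VS_{j+1}$. So
$\G_m\times S'_{j+1}\to U_{j+1}$, $(c',z)\mapsto c'x'(z)$, is smooth. Hence the
preimage of $Y_0$ under $x'$ has codimension at least $k-j$ in $S'_{j+1}$, and
at least $k+1$ in $S'$. Remove it. We may now assume that $x$ avoids $Y_0$.

\medskip\noindent
{\it Step 3: an approximate solution.} Make $S$ affine again. The subscheme
$t^\mu=0$ of $S_j$ is a nilpotent thickening of $S_{j+1}$. As $U$ is smooth
over $V$, the map $x$ extends to a $V$-morphism from this thickening to
$U_j\setminus Y$. Extend the resulting vector to a section $w$ of $\cE$ on
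$S_j$. Using (\ref{null}) we get
\begin{equation}\label{approx}
q(w)\in(t)^\mu,\qquad(t)^{\mu-1}\subset\cI(w)+(t)^\mu .
\end{equation}
Replace $S$ by the total space of $\cE\otimes L^{-\mu}$ over $S$, with
tautological section $z$, and replace $w$ by $w+t^\mu z$. This preserves
(\ref{approx}). Where $t\ne0$, the zero set of $\cI(w)$ now has codimension $r$
in $S_j$, hence codimension $j+r=k+1$ in $S$. Remove its closure, and make $S$
affine once more.

\medskip\noindent
{\it Step 4: correction.} We have $q(w)\in(t)\cdot\cI(w)$ at every point of
$S_j$. Where $t\ne0$ this holds because $\cI(w)$ is the unit ideal. Where $t=0$
it holds because (\ref{approx}) and Nakayama's lemma give
$(t)^{\mu-1}\subset\cI(w)$. Since $S_j$ is affine, there is a global section
$\phi$ of $\cF\otimes L^{-1}$ on $S_j$ with
$$
q(w)+2b(\lambda(t\phi),w)=0 .
$$
The image of $\lambda$ is totally isotropic, so $\tilde x=w+\lambda(t\phi)$
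satisfies $q(\tilde x)=0$. Where $t=0$ it agrees with $x$. Where $t\ne0$ we
have $b(\lambda(\cdot),\tilde x)=b(\lambda(\cdot),w)\ne0$. So
$b(\tilde x,\cdot)$ is nowhere zero, and $\tilde x$ is a $V$-morphism
$S_j\to U$.
\end{proof}

\begin{lemma}
Let $X$ and $\widetilde Q$ be as in {\rm\S\ 1}. Then $f:\widetilde Q\to X$ has
properties {\rm(a)} and {\rm(b)} of Theorem {\rm2}.
\end{lemma}

\begin{proof}
The first assertion of (a) follows from Lemma 3(a). The second is the case
$A=\R/\Z$, because $\cJ^p(X)$ is the identity component of
$H^{2p-1}(X,\R/\Z)$.

For (b), let $k\le n-1$ and $U=U(\cE,q)$. We show first that
\begin{equation}\label{onto}
HM_k(U)\to CH_k(X)\quad\mbox{is surjective.}
\end{equation}
In (F5) we may take the divisors very ample and general. Since $g$ is flat,
Bertini's theorem shows that $CH_k(X)$ is generated by classes $g_*[V]$, where
$V$ is smooth, connected and projective of dimension $k$, and the preimage of
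$X_s$ in $V$ has dimension at most $k-s$ for all $s$.

Let $\eta\in V$ map to a point $x\in X_s$, and put
$t=\dim\overline{\{\eta\}}$. Then $t\le k-s\le n-s-1$. The coefficient of
$x_v^2$ in $q$ is a unit at $x$ exactly when $v$ lies in the common kernel of
$s$ independent linear forms on $\F_2^n$. These units depend multiplicatively
on $v$, up to squares of units. So over the residue field of $\eta$ the form
$q$ is the sum of a zero form and an $(n-s)$-fold Pfister form. The latter is
hyperbolic by (P2) and (P1). It consists of $2^{n-s-1}\ge2^t\ge t+1$ hyperbolic
planes.

Lemma 6 now gives a $k$-admissible $S\to V$ and an $X$-morphism $S\to U$. By
(F4) the class $[V]$ lifts to $HM_k(S)$. This proves (\ref{onto}).

Given $Z\in CH_k(X)$, choose a preimage $\zeta\in HM_k(U)$. The natural map
$U\to Q$ lands in the locus where $Q$ is smooth over $X$, hence in
$Q_\reg\subset\widetilde Q$. The image $Z_1\in CH_k(\widetilde Q)$ of $\zeta$
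satisfies $f_*Z_1=Z$.

Suppose that $Z$ is homologically trivial, and let $\gamma$ be the class of
$\zeta$ in $H_{2k}(Q_\reg)$. The map $U\to\PP(\cE)$ factors through the
complement $\cE^\times$ of the zero section. We have
$H_{2k}(\cE^\times)=H_{2k}(X)$, because $\cE$ has rank $2^n>k+1$. So $\gamma$
maps to zero in $H_{2k}(\PP(\cE))$. By Lemma 3(b), $Z_1$ is homologous to a
cycle $E$ with $f_*E=0$. Take $Z'=Z_1-E$.
\end{proof}

It remains to pass from one model of one quadric to all towers.

\begin{proof}[Proof of Theorem 2]
Call a morphism of smooth connected projective varieties {\it good} if it has
properties (a) and (b). Composites of good morphisms are good. If $f\circ g$ is
good, so is $f$. A birational morphism $g$ is good, since $g_*g^*$ is the
identity on Chow groups and on cohomology with any coefficients.

Apply Lemmas 1 and 7 to each extension $K\subset K(q)$ in turn. This gives a
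good morphism $P_1\to X$ with $P_1$ birational to $P$ over $X$. Choose a smooth
projective $P_2$ with birational $X$-morphisms to $P_1$ and to $P$. Then
$P_2\to X$ is good, and therefore so is $P\to X$.
\end{proof}

\section*{\S\ 5. Numerical and incidence equivalence on towers}

We now intersect the cycles of \S\ 3 with the lifts of \S\ 4.

\begin{lemma}
Let $k\ge2$ and $Z\in CH_k(X)$.

\noindent{\rm(a)} If $Z$ is homologically trivial, it is universally
numerically trivial.

\noindent{\rm(b)} If $Z$ is universally numerically trivial, its class in
$H_{2k}(X)$ is killed by an odd integer.
\end{lemma}

\begin{proof}
Part (a) follows from Theorem 2(b) with $n=k+1$.

For (b), let $m$ be a power of $2$ and $\alpha\in H^{2k}(X,\Z/m)$. By Theorem
1(a) there is a $(k+1)$-tower $f:P\to X$ with $f^*\alpha=cl(B)$ for some
$B\in CH^k(P)$. Write $Z=f_*Z'$ with $Z'$ numerically trivial. Then in $\Z/m$
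$$
\langle\alpha,[Z]\rangle=\langle f^*\alpha,[Z']\rangle=\deg(B\cdot Z')=0 .
$$
Every homomorphism $H_{2k}(X)\to\Z/m$ comes from some $\alpha$. Hence $[Z]$ is
divisible by every power of $2$. In a finitely generated abelian group such an
element has odd finite order.
\end{proof}

\begin{proof}[Proof of Theorem 3 and of the Corollary]
Theorem 3 is Lemma 8 applied to the multiples of $Z$. If conjecture D holds for
$k$-cycles on $X$, let $\ell$ be the order of the torsion subgroup of
$H_{2k}(X)$. Then Lemma 8(a) gives the inclusion in the Corollary. Conversely,
that inclusion says that $\ell Z$ is universally numerically trivial for every
numerically trivial $Z$. By Theorem 3 such a $Z$ vanishes in $H_{2k}(X,\Q)$.
\end{proof}

\noindent
{\bf Remark:} The towers do detect more than $X$. Let $Y$ be an Enriques
surface and $X=Y\times\PP^1$. The $2$-cycle $K_Y\times\PP^1$ is numerically
trivial, and its homology class has order $2$. By Lemma 8(b) there is a
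$3$-tower on which it has no numerically trivial lift.

\medskip
We turn to incidence. A family $\cW\in CH_{k+1}(T\times X)$ induces
homomorphisms of complex tori
$$
\cW_*:\Pic^0(T)\to\cJ^{d-k}(X),\qquad\cW^*:\cJ^{k+1}(X)\to\Pic^0(T),
$$
compatible under $\psi$ with its action on cycles. Both are determined by the
K\"unneth component of $[\cW]$ in $H_1(T)\otimes H_{2k+1}(X)$. Each is zero
exactly when this component is torsion. In that case we say that $\cW$ has
{\it constant Abel--Jacobi invariant}. Such a family is incidence trivial,
since $\cW^*(B)=\cW^*(\psi(B))=0$ for all homologically trivial $B$.

\begin{lemma}
Let $k\ge1$. A family $\cW\in CH_{k+1}(T\times X)$ has constant Abel--Jacobi
invariant if and only if some nonzero multiple of it is universally incidence
trivial.
\end{lemma}

\begin{proof}
Suppose that the invariant is constant. Fix $t_0\in T$, and put
$Z_0=\cW_*(t_0)\in CH_k(X)$ and $Z_1=(pr_X)_*\cW\in CH_{k+1}(X)$. By the
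K\"unneth formula the homology class of
$$
\cW_0=\cW-T\times Z_0-t_0\times Z_1
$$
has finite order $\ell$. Let $f:P\to X$ be any $(k+2)$-tower. Then
$T\times P\to T\times X$ is also a $(k+2)$-tower. By Theorem 2(b), $\ell\cW_0$
lifts to a homologically trivial cycle $\cW_0'$ on $T\times P$, and $Z_0,Z_1$
lift to cycles $Z_0',Z_1'$ on $P$. The family
$$
\cW'=\cW_0'+\ell\,(T\times Z_0'+t_0\times Z_1')
$$
lifts $\ell\cW$. Its component in $H_1(T)\otimes H_{2k+1}(P)$ is zero, so it is
incidence trivial.

Conversely, suppose that $\ell\cW$ is universally incidence trivial. Let
$\xi\in\cJ^{k+1}(X)$ have $2$-power order. By Theorem 1(b) there are a
$(k+2)$-tower $f:P\to X$ and $B\in CH^{k+1}_{\rm hom}(P)$ with
$\psi(B)=f^*\xi$. Let $\cW'$ be an incidence trivial lift of $\ell\cW$. The
projection formula gives
$$
\ell\,\cW^*(\xi)=\cW'^*(f^*\xi)=\cW'^*(B)=0 .
$$
Points of $2$-power order are dense in $\cJ^{k+1}(X)$, so $\ell\,\cW^*=0$. As
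$\cJ^{k+1}(X)$ is divisible, $\cW^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Suppose that $\ell W=\cW_*(\delta)$, with $\ell\neq0$, $\deg\delta=0$ and $\cW$
universally incidence trivial. Then $\ell\,\psi(W)=0$ by Lemma 9.

Conversely, let $\psi(W)$ be torsion. As $W$ is algebraically trivial, we can
write $W=\cW_*(\delta)$ for a family $\cW$ over some curve $T$ and some
$\delta\in\Pic^0(T)$. Let $A$ be the identity component of the kernel of
$\cW_*:\Pic^0(T)\to\cJ^{d-k}(X)$. Then $\ell_1\delta\in A$ for some $\ell_1>0$.
By Poincar\'e reducibility, $\Pic^0(T)$ has an endomorphism with image $A$
which acts on $A$ as an integer $\ell_2>0$. It is induced by a correspondence
$\Phi\in CH^1(T\times T)$.

The family $\cW\circ\Phi$ has constant Abel--Jacobi invariant. By Lemma 9 some
nonzero multiple $\cW_1=\ell_3\,(\cW\circ\Phi)$ is universally incidence
trivial. Finally
$$
(\cW_1)_*(\ell_1\delta)=\ell_1\ell_2\ell_3\,W . \qedhere
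$$
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

[Bloch 86] \ S. Bloch: Algebraic cycles and the Beilinson conjectures.
Contemp. Math. 58, 65--79 (1986)

[Bloch 89] \ S. Bloch: Cycles and biextensions. Contemp. Math. 83, 19--30
(1989)

[Bloch--Ogus 74] \ S. Bloch, A. Ogus: Gersten's conjecture and the homology of
schemes. Ann. Sci. \'Ecole Norm. Sup. 7, 181--201 (1974)

[Colliot-Th\'el\`ene--Ojanguren 89] \ J.-L. Colliot-Th\'el\`ene, M. Ojanguren:
Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin
et Mumford. Invent. Math. 97, 141--158 (1989)

[Dimca 04] \ A. Dimca: Sheaves in topology. Springer (2004)

[Geisser--Levine 01] \ T. Geisser, M. Levine: The Bloch--Kato conjecture and a
theorem of Suslin--Voevodsky. J. Reine Angew. Math. 530, 55--103 (2001)

[Griffiths 69] \ Ph. Griffiths: Some results on algebraic cycles on algebraic
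manifolds. In: Algebraic Geometry (Bombay 1968), Oxford Univ. Press, 93--191
(1969)

[Jouanolou 73] \ J.-P. Jouanolou: Une suite exacte de Mayer--Vietoris en
$K$-th\'eorie alg\'ebrique. Lecture Notes in Math. 341, 293--316 (1973)

[Koll\'ar--Voisin 24] \ J. Koll\'ar, C. Voisin: Flat pushforwards of Chern
classes and the smoothability of cycles below the middle dimension. Ann. of
Math. 200, 771--797 (2024)

[Lam 05] \ T. Y. Lam: Introduction to quadratic forms over fields. Graduate
Studies in Math. 67, AMS (2005)

[Lecomte 08] \ F. Lecomte: R\'ealisation de Betti des motifs de Voevodsky.
C. R. Math. Acad. Sci. Paris 346, 1083--1086 (2008)

[Lieberman 68] \ D. Lieberman: Numerical and homological equivalence of
algebraic cycles on Hodge manifolds. Amer. J. Math. 90, 366--374 (1968)

[Mazza--Voevodsky--Weibel 06] \ C. Mazza, V. Voevodsky, C. Weibel: Lecture
notes on motivic cohomology. Clay Math. Monographs 2, AMS (2006)

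[Merkurjev 91] \ A. Merkurjev: Simple algebras and quadratic forms. Izv. Akad.
Nauk SSSR Ser. Mat. 55, 218--224 (1991)

[M\"uller-Stach 95] \ S. M\"uller-Stach: $\C^*$-extensions of tori, higher
Chow groups and applications to incidence equivalence relations for algebraic
cycles. $K$-Theory 9, 395--406 (1995)

[Murre 85] \ J. Murre: Abel--Jacobi equivalence versus incidence equivalence
for algebraic cycles of codimension two. Topology 24, 361--367 (1985)

[Peters 26] \ C. Peters: Incidence equivalence, a survey. arXiv:2607.22233
(2026)

[Rosenschon--Srinivas 16] \ A. Rosenschon, V. Srinivas: \'Etale motivic
cohomology and algebraic cycles. J. Inst. Math. Jussieu 15, 511--537 (2016)

[Suslin--Voevodsky 00] \ A. Suslin, V. Voevodsky: Bloch--Kato conjecture and
motivic cohomology with finite coefficients. In: The arithmetic and geometry of
algebraic cycles, Kluwer, 117--189 (2000)

[Voevodsky 03] \ V. Voevodsky: Motivic cohomology with $\Z/2$-coefficients.
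Publ. Math. IH\'ES 98, 59--104 (2003)

\endgroup
\end{document}
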